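\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{cproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Nbbb}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}_0}
\newcommand{\eg}{\mathsf{eg}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\torso}{\mathsf{torso}}

\title{Excluding Multiply Pinched Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

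\begin{document}
\maketitle

\begin{abstract}
\noindent
A \emph{surface with $k$ pinches} arises from a surface by identifying $k$ disjoint pairs of points.
Morelle, Protopapas, Thilikos, and Wiederrecht described the graphs that exclude a minor embeddable in the sphere with one pinch.
We give such a description for every surface and every number of pinches, with any number of apex vertices added.
It follows from a refinement of the Graph Minor Structure Theorem that holds for every excluded graph $H$.
We let a vortex attach to several faces, at a cost of $\lfloor h/2\rfloor$ for $h$ faces, and we charge $1$ for each additional vertex joining vortices.
Then every $H$-minor-free graph has a tree decomposition in which each large torso is a minor of a graph almost embedded in a surface $\Sigma$ with $a$ apices and cost $k$, where $H$ cannot be embedded in $\Sigma$ by deleting $a$ vertices and $k$ edges.
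We prove that this trade-off between $\Sigma$, $a$, and $k$ is optimal for every $H$.
The proof includes a local-to-global theorem, valid for all minor-closed classes, that introduces no apices.
\end{abstract}

\noindent\textbf{Keywords:} Pinched surfaces, Graph minors, Tree decompositions, Tangles, Vortices, Path packings.

\section{Introduction}

A \emph{graph parameter} is a function from finite graphs to $\Nbbb$.
Many structure theorems state that a certain parameter is bounded exactly when a graph of a certain kind is excluded as a minor.
The first was the Grid Theorem of Robertson and Seymour \cite{GM5}, which pairs treewidth with the planar graphs.

For an arbitrary excluded graph $H$ there is the Graph Minor Structure Theorem (GMST) \cite{GM16}.
It decomposes every $H$-minor-free graph into pieces that embed, up to boundedly many apices and vortices, in surfaces in which $H$ does not embed.
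The restriction on the surface is the best possible.
The apices and vortices, however, are only bounded by large constants, so the structure allowed by the theorem may contain $H$ many times over.

\subsection{Excluding graphs that are close to a surface}

\paragraph{Clique-sum extensions.}
The \emph{torso} of a tree decomposition at a node is the graph induced by its bag, with the intersection with each neighboring bag made into a clique.
For a class $\Ccal$, let $\Ccal^\star$ consist of the graphs having a tree decomposition with all torsos in $\Ccal$.
For a parameter $\p$, let $\p^\star(G)$ be the least $w$ such that $G\in\{F\mid \p(F)\le w\}^\star$.
Morelle, Protopapas, Thilikos, and Wiederrecht \cite{MPTW} proposed the following program.
\begin{equation}\label{question}
\begin{minipage}{0.86\textwidth}\slshape
For a minor-closed class $\Hcal$, find a parameter $\p$ such that $\p^\star$ is bounded on the $H$-minor-free graphs for each $H\in\Hcal$, but is unbounded on $\Hcal$.
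\end{minipage}
\end{equation}

\paragraph{Known cases.}
Robertson and Seymour \cite{RS93} treated the graphs with one crossing, and Thilikos and Wiederrecht \cite{TW} the graphs embeddable in a fixed surface.
Dvo\v{r}\'ak and Thomas \cite{DT} accounted for \emph{vertex} deletions.
They proved that, in each torso, the number of apices with neighbors outside the vortices can be kept below the number of vertices that must be deleted from $H$ to embed it in the surface of that torso.

Much less is known for \emph{edge} deletions.
The paper \cite{MPTW} settles \eqref{question} for the graphs that become planar after the deletion of one edge.
Their minors are the graphs embeddable in the sphere with one pinch.
Its authors ask for an extension to other pseudo-surfaces.
They also point out that their passage from local to global structure, which must avoid creating apices, is specific to the sphere and the projective plane.

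\subsection{Main results}

\paragraph{Types.}
Surfaces are compact, connected, and without boundary, and $\eg$ denotes Euler genus.
A \emph{type} is a triple $\tau=(\Sigma,a,k)$, where $\Sigma$ is a surface and $a,k\in\Nbbb$.
Let $\Hcal(\tau)$ be the class of all minors of graphs that embed in $\Sigma$ after the deletion of at most $a$ vertices and at most $k$ edges.

The class $\Hcal(\Sigma,0,k)$ consists of the minors of the graphs embeddable in $\Sigma$ with $k$ pinches.
Indeed, an extra edge can be drawn through a pinch, and a vertex drawn at a pinch can be split into two vertices joined by an extra edge.

We say that $(\Sigma,a,k)$ \emph{dominates} $(\Sigma_0,a_0,k_0)$ if $\Sigma$ arises from $\Sigma_0$ by adding handles and crosscaps (possibly none), and
\begin{equation}\label{domination}
a\ge a_0
\qquad\text{and}\qquad
a+k+\left\lfloor\frac{\eg(\Sigma)-\eg(\Sigma_0)}{2}\right\rfloor\ge a_0+k_0 .
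\end{equation}

\paragraph{Vortices with several mouths.}
A \emph{layout of type $(\Sigma,a,k)$ and width $w$} of a graph $F$ consists of disjoint vertex sets $A$ (the \emph{apices}) and $U$ (the \emph{hubs}) and a decomposition
\[F-(A\cup U)=F_0\cup F_1\cup\dots\cup F_m,\]
where the \emph{vortices} $F_1,\dots,F_m$ are pairwise vertex-disjoint and the following hold.
\begin{enumerate}
\item[(L1)] $F_0$ is embedded in $\Sigma$. There are at most $w$ disjoint closed disks, the \emph{mouths}, each meeting $F_0$ only in vertices on its boundary. Each mouth is assigned to one vortex, and $V(F_i)\cap V(F_0)$ is the set of vertices on the mouths of $F_i$.
\item[(L2)] These vertices can be listed as $v_1,\dots,v_s$, mouth after mouth and in cyclic order around each mouth, so that the following holds. The graph $F_i$ has a path decomposition with bags $B_1,B_2,\dots$ of size at most $w$, and there are indices $j_1\le\dots\le j_s$ with $v_\ell\in B_{j_\ell}$.
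\item[(L3)] Every neighbor of a hub is an apex, a hub, or a vertex of a vortex.
\item[(L4)] If $F_i$ has $h_i$ mouths, then $|A|\le a$ and $|U|+\sum_{i=1}^m\lfloor h_i/2\rfloor\le k$.
\end{enumerate}
We denote by $\Acal_w(\tau)$ the class of all minors of graphs with a layout of type $\tau$ and width $w$.

For $k=0$ a layout is an ordinary almost embedding.
A vortex with two mouths joins two distant places of the surface, so it can imitate a pinch.
As the pinches of a graph may be far from one another, a vortex with three mouths still imitates only one, however wide it is.
This is the reason for the rounding in (L4).

\paragraph{Our results.}
For each graph $H$, only finitely many types $\tau$ satisfy $H\notin\Hcal(\tau)$.
We prove that these types suffice to describe the $H$-minor-free graphs.

\begin{theorem}[Upper bound]\label{upper}
For every graph $H$ there is a $w$ such that every $H$-minor-free graph has a tree decomposition in which each torso either has at most $w$ vertices or belongs to $\Acal_w(\tau)$ for some type $\tau$ with $H\notin\Hcal(\tau)$.
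\end{theorem}

\begin{theorem}[Lower bound]\label{lower}
Let $\tau_0$ be a type, let $\mathfrak{T}$ be a finite set of types none of which dominates $\tau_0$, and let $w\in\Nbbb$.
Then some graph in $\Hcal(\tau_0)$ has no tree decomposition in which each torso has at most $w$ vertices or belongs to $\bigcup_{\tau\in\mathfrak{T}}\Acal_w(\tau)$.
\end{theorem}

The list of types in Theorem~\ref{upper} is therefore optimal for every $H$.
If $H\notin\Hcal(\tau)$, then all graphs in $\Hcal(\tau)$ are $H$-minor-free, so any finite list that works must contain a type dominating $\tau$.

Let $\p_{\tau_0}(G)$ be the least $w$ such that $|V(G)|\le w$, or $G\in\Acal_w(\Sigma,a,k)$ for a type with $\eg(\Sigma),a,k\le w$ that does not dominate $\tau_0$.

\begin{corollary}\label{answer}
For every type $\tau_0$, the parameter $\p_{\tau_0}$ answers \eqref{question} for $\Hcal(\tau_0)$.
In particular, this settles \eqref{question} for every surface with any number of pinches.
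\end{corollary}

\paragraph{Special cases.}
Let $\Sph$ be the sphere.
The types $(\Sph,0,0)$, $(\Sigma_0,0,0)$, $(\Sigma_0,a_0,0)$, and $(\Sph,0,1)$ give minor-closed forms of the structure theorems of \cite{GM5}, \cite{TW}, \cite{DT}, and \cite{MPTW}, respectively.
We do not recover the explicit bounds of \cite{TW,MPTW}.

For $(\Sigma_0,0,1)$, apices occur only in torsos whose surface does not arise from $\Sigma_0$ by adding handles and crosscaps.
All other torsos need no apices and have Euler genus at most $\eg(\Sigma_0)+1$.

For the sphere with two pinches, the large torsos are of two kinds.
Those of the first kind are almost embedded, without apices, in a surface of Euler genus at most $3$.
Those of the second kind are almost embedded in the sphere or the projective plane with one extra feature: an apex, a hub, or a vortex with two or three mouths.

\subsection{Overview of the proof}

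In Section~\ref{sec:local} we describe an $H$-minor-free graph from the viewpoint of one tangle.
We start from the local form of the GMST and, following Dvo\v{r}\'ak and Thomas \cite{DT}, sort the apices into \emph{major} ones, whose neighbors are spread over the surface, and \emph{minor} ones, whose neighbors can be absorbed into vortices.
Each major apex pays for a vertex deletion.
The minor apices form a network between the vortices, and each path in a packing of paths between distinct vortices pays for an edge deletion.

Approximate packing arguments for such long jumps are familiar from the Flat Wall Theorem \cite{KTW}.
We use the exact min--max theorem of Gallai \cite{Ga} instead, and we turn its dual solution into a layout.
The deleted vertices become the hubs, and the remaining components become vortices with several mouths.

The usual way of making a local theorem global adds apices, which would destroy our exact count.
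In Section~\ref{sec:global} we show that no addition is needed if the target class is minor-closed.
The argument adapts the proofs of treewidth duality by Bellenbaum and Diestel \cite{BD} and Mazoit \cite{Ma}; see also \cite{DO}.

In Section~\ref{sec:lower} we take a fine triangulation of $\Sigma_0$ with $a_0$ apices and $k_0$ long edges.
Euler's formula forces any layout to reproduce almost all of its faces.
Counting the ways in which the long edges can then be routed gives \eqref{domination}.

\section{Preliminaries}

\paragraph{Minors and torsos.}
A \emph{model} of $J$ in $G$ is a family of disjoint connected \emph{branch sets}, one for each vertex of $J$, such that adjacent vertices have adjacent branch sets.
The \emph{bidimensionality} of $X\subseteq V(G)$ is the largest $\ell$ such that the $(\ell\times\ell)$-grid has a model whose branch sets all meet $X$ \cite{TW}.

We write $N(Z)$ for the set of vertices outside $Z$ with a neighbor in $Z$.
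For $W\subseteq V(G)$, the graph $\torso(G,W)$ arises from $G[W]$ by making $N(Z)$ a clique for each component $Z$ of $G-W$.
If $\Ccal$ is minor-closed, then $\Ccal^\star$ is minor-closed and is closed under gluing two graphs along a clique.

\paragraph{Tangles.}
A \emph{separation} of $G$ is a pair $(P,Q)$ with $G[P]\cup G[Q]=G$, and its \emph{order} is $|P\cap Q|$.
A \emph{tangle} $\Tcal$ of order $\theta$ contains one of $(P,Q)$ and $(Q,P)$ for each separation of order less than $\theta$, in such a way that $G[P_1]\cup G[P_2]\cup G[P_3]\ne G$ whenever all three $(P_i,Q_i)$ are in $\Tcal$ \cite{GM10}.
A set $Z$ is \emph{$\Tcal$-small} if $(Z\cup N(Z),V(G)\setminus Z)\in\Tcal$.
For $|A|<\theta$, we write $\Tcal-A$ for the tangle of order $\theta-|A|$ induced in $G-A$.

A tangle $\Tcal'$ of a minor of $G$ is \emph{conformal} with $\Tcal$ if $\Tcal$ contains every separation of $G$, of order less than that of $\Tcal'$, that induces a member of $\Tcal'$.

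\paragraph{Packing paths.}
For $T\subseteq V(G)$, a \emph{$T$-path} joins two distinct vertices of $T$ and has no inner vertex in $T$.

\begin{proposition}[Gallai \cite{Ga}]\label{gallai}
The maximum number of vertex-disjoint $T$-paths in $G$ equals the minimum, over all $U^+\subseteq V(G)$, of
$|U^+|+\sum_K\lfloor |V(K)\cap T|/2\rfloor$, where $K$ ranges over the components of $G-U^+$.
\end{proposition}

\paragraph{Comparing types.}
The following observation explains \eqref{domination}.

\begin{observation}\label{contain}
If $\tau$ dominates $\tau_0$, then $\Hcal(\tau_0)\subseteq\Hcal(\tau)$.
\end{observation}

\begin{proof}
Let $j=\lfloor(\eg(\Sigma)-\eg(\Sigma_0))/2\rfloor$.
Of the $k_0$ extra edges, remove up to $a-a_0$ by deleting an end, and draw up to $j$ over $j$ new handles.
At most $k$ edges remain.
If $\Sigma$ is orientable, attach all handles orientably.
If $\Sigma$ is non-orientable and $j\ge1$, twist one of them.
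In either case, $\Sigma$ arises from the resulting surface by adding handles and crosscaps.
\end{proof}

\section{The local structure theorem}\label{sec:local}

This section is devoted to the proof of the following result.

\begin{theorem}\label{local}
For every non-planar graph $H$ there are $\theta$ and $w$ with the following property.
For every $H$-minor-free graph $G$ and every tangle $\Tcal$ of order $\theta$ in $G$, there are a set $W\subseteq V(G)$ and a type $\tau$ with $H\notin\Hcal(\tau)$ such that every component of $G-W$ is $\Tcal$-small and $\torso(G,W)\in\Acal_w(\tau)^\star$.
\end{theorem}

\subsection{Segregations and distance on a surface}

\paragraph{Societies.}
A \emph{society} is a graph $S$ with a cyclically ordered set $\partial S$ of \emph{boundary} vertices.
Its \emph{depth} is the maximum number of disjoint paths between two complementary intervals of $\partial S$.

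\begin{proposition}[{\cite[(8.1)]{GM9}}]\label{linear}
A society of depth at most $p$ with boundary $v_1,\dots,v_s$ has a path decomposition $(X_1,\dots,X_s)$ with $v_j\in X_j$ and $|X_j\cap X_{j+1}|\le p$ for all $j$.
\end{proposition}

Setting $X_0=X_{s+1}=\emptyset$, we call $\{v_j\}\cup(X_j\cap X_{j-1})\cup(X_j\cap X_{j+1})$ the \emph{core} at $v_j$.
It has at most $2p+1$ vertices, and it meets every path of the society from $v_i$ to $v_\ell$ when $i\le j\le\ell$.

\paragraph{Segregations.}
A \emph{segregation} of a graph in $\Sigma$ writes it as a union of edge-disjoint societies that share only boundary vertices.
The boundary vertices are placed at distinct points of $\Sigma$.
Each society $S$ has a closed disk with $\partial S$ in order on its rim, and two disks meet only in common boundary vertices.

A society with at most three boundary vertices is a \emph{cell}, and any other society is \emph{large}.
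The \emph{skeleton} is the embedded multigraph on all boundary vertices obtained by drawing a complete graph on $\partial S$ in the disk of each cell $S$.

\paragraph{Distance.}
Let $G_0$ be $2$-cell embedded in $\Sigma$.
A tangle of $G_0$ of order $\theta_0$ is \emph{respectful} if every simple closed curve meeting $G_0$ only in vertices, and in fewer than $\theta_0$ of them, bounds a closed disk whose contents form the small side of the corresponding separation.
Such a tangle defines a metric $d$ on the \emph{atoms} of $G_0$, that is, its vertices, edges, and faces \cite{GM11,GM12}.

For distinct vertices $x,y$, the value $d(x,y)$ is half the length of a shortest closed walk in the vertex--face incidence graph such that $x$ and $y$ lie on the walk or in the small disks bounded by its cycles.
The value is capped at $\theta_0$.
In particular, two vertices on a common face are at distance at most $2$.
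The union of the walk with these disks has the following property.
\begin{enumerate}
\item[(D)] If $2\le t\le\theta_0$ and $d(x,y)<t$, then some closed connected set $I\subseteq\Sigma$ contains $x$ and $y$, contains only vertices at distance less than $t$ from $x$, and has a frontier that meets $G_0$ in fewer than $t$ points, all of them vertices.
\end{enumerate}

A \emph{$t$-zone} around a vertex $x$ is an open disk that contains $x$, is bounded by a cycle, and has in its closure only atoms at distance at most $t$ from $x$.
To \emph{clear} a zone is to delete everything drawn in it.

\begin{proposition}[{\cite[(9.2)]{GM14}, \cite[(7.10)]{GM12}; see \cite{Dv}}]\label{zones}
Let $G_0$ be $2$-cell embedded with a respectful tangle of order $\theta_0$.
\begin{enumerate}
\item[(a)] For each vertex $x$ and each $t$ with $2\le t\le\theta_0-3$, some $(t+2)$-zone $\Lambda(x,t)$ around $x$ contains all atoms at distance less than $t$ from $x$.
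\item[(b)] If $\theta_0\ge4t+3$, then clearing a $t$-zone leaves a graph with a conformal respectful tangle of order $\theta_0-4t-2$. No distance increases, and none decreases by more than $4t+2$.
\end{enumerate}
\end{proposition}

We use the linkage theorem of \cite{GM12} in its form for rooted minors.

\begin{proposition}[{\cite[(3.2) and Section 4]{GM12}}]\label{routing}
For every graph $J$ embeddable in $\Sigma$ there is a $\lambda$ with the following property.
Let $G_0$ be $2$-cell embedded in $\Sigma$ with a respectful tangle of order at least $\lambda$.
Assign to some of the vertices $u$ of $J$ roots $y_u\in V(G_0)$, pairwise at distance at least $\lambda$.
Then $J$ has a model in $G_0$ in which each $y_u$ lies in the branch set of $u$.
\end{proposition}

Our starting point is the following local form of the GMST.

\begin{proposition}[{\cite[(13.4)]{GM17}; see \cite[Theorem 28]{DT}}]\label{gmst}
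For every non-planar graph $H$ and every non-decreasing function $\sigma\colon\Nbbb\to\Nbbb$ there are $\alpha$ and $\theta$ with the following property.
Let $\Tcal$ be a tangle of order $\theta$ in an $H$-minor-free graph $G$.
Then there are $p\le\alpha$, a set $A\subseteq V(G)$ with $|A|\le p$, and a segregation of $G-A$ with skeleton $G_0$, in a surface $\Sigma$ in which $H$ does not embed, such that
\begin{enumerate}
\item[(i)] there are at most $p$ large societies, each of depth at most $p$;
\item[(ii)] each cell $S$ has a model of the complete graph on $\partial S$ with each boundary vertex in its own branch set, so that $G_0$ is a minor of $G-A$;
\item[(iii)] $G_0$ is $2$-cell embedded and has a respectful tangle of order at least $\sigma(p)$ that is conformal with $\Tcal-A$;
\item[(iv)] the faces containing the large societies are pairwise at distance at least $\sigma(p)$.
\end{enumerate}
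\end{proposition}

\subsection{Enlarging a society}

The next lemma turns a ball of the metric into a society of bounded depth.
Statements of this kind appear in \cite{DT,LT}; we prove the one that we need.
We keep the setting of Proposition~\ref{gmst}.

\begin{lemma}\label{enlarge}
Let $x\in V(G_0)$ and $t\ge2$, with $\sigma(p)>2t+6$.
Let $B$ be the set of vertices at distance less than $t$ from $x$.
Then some cycle $C$ of $G_0$ bounds an open disk $\Lambda$ with $B\subseteq\Lambda\subseteq\Lambda(x,t)$ and the following property.
Let $S$ be the society with boundary $V(C)$ formed by the cells that have a boundary vertex in $\Lambda$ and by the large society in $\Lambda$, if there is one.
Then $S$ has depth at most $(2t+4)(2p+1)$.
\end{lemma}

\begin{proof}
Delete $B$ from the part of $G_0$ drawn in the closure of $\Lambda(x,t)$, and let $O$ be the block that contains the boundary cycle of this zone.
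Let $\Lambda$ be the face of $O$ containing $x$.
It is bounded by a cycle $C$.
For $y\in B$, the set given by (D) is connected and disjoint from $O$, so $B\subseteq\Lambda$.
By (iv), $\Lambda$ contains at most one large society $S'$.

Let $G^+$ be the part of $G_0$ drawn in the closure of $\Lambda$.
If $S'$ exists, add to $G^+$ a path through $\partial S'$, drawn along the rim of its disk in the order of Proposition~\ref{linear}.

Split $V(C)$ into two intervals, and take disjoint minimal paths between them in $G^+$.
At most two are edges of $C$.
The others cross $\Lambda$, so they are linearly ordered.
The interior of the disk of $S'$ lies in one region of their complement, so at most two of them meet $\partial S'$.
Discard these too.
Each remaining path is a path of $G_0$, and it meets $B$, since otherwise it would belong to $O$.

Choose $y\in B$ on the first remaining path and take the set $I\subseteq\Lambda$ given by (D).
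It meets every path from the first one up to the position of $x$.
Each of these paths has its ends outside $I$, so it contains a vertex of the frontier of $I$.
Hence there are fewer than $t$ of them.
The same holds on the other side of $x$.
By Menger's theorem, a set $Q$ of at most $2t+4$ vertices separates the two intervals in $G^+$.

Add to $Q$ the core at each vertex of $Q\cap\partial S'$.
A path of $S$ that joins the intervals and avoids the enlarged set would give a walk in $G^+-Q$ joining them.
To see this, replace each passage through a cell by an edge, and each passage through $S'$ by a subpath of the added path.
So the enlarged set, which has at most $(2t+4)(2p+1)$ vertices, separates the intervals in $S$.
\end{proof}

\subsection{From path packings to layouts}

\begin{proof}[Proof of Theorem~\ref{local}]
Let $r=|E(H)|$.
Consider the finitely many types $\tau=(\Sigma,a,k)$ such that $H$ does not embed in $\Sigma$, $a\le|V(H)|$, $k\le r$, and $H\in\Hcal(\tau)$.
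For each of them fix a graph $H_\tau$ that contains $H$ as a minor, a set $V_\tau$ of at most $a$ vertices, and a set $E_\tau$ of at most $k$ edges, such that $J_\tau=H_\tau-V_\tau-E_\tau$ embeds in $\Sigma$.

After subdividing edges, we may assume that $V_\tau$ is independent, that no edge of $E_\tau$ meets $V_\tau$, and that each vertex of $J_\tau$ is incident with at most one edge outside $J_\tau$.
Let $n$ bound the number of vertices of all $H_\tau$, and let $\lambda$ satisfy Proposition~\ref{routing} for all $J_\tau$.
We set
\[\rho(t)=t+3r+5\qquad\text{and}\qquad f(c,t)=\lambda+8c\,\rho(t).\]

We apply Proposition~\ref{gmst}.
Step~1 below produces numbers $c$ and $t$ that are bounded in terms of $H$ and $p$ alone.
We may therefore choose $\sigma$ in advance so that
\begin{equation}\label{sigma}
\sigma(p)>f(c,t)+2q+r+3,\qquad\text{where } q=(2t+4)(2p+1).
\end{equation}

\medskip\noindent\textbf{Step 1: Sorting the apices.}
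Set aside the components of $G-A$ that contain no vertex of $G_0$.
Extend the model of $G_0$ so that every remaining vertex of a cell lies in the branch set of a boundary vertex of that cell.
For $v\in A$, let $Y_v$ be the set of vertices of $G_0$ whose branch sets contain a neighbor of $v$.

We maintain a set $M\subseteq A$, a non-empty set $X\subseteq V(G_0)$ of \emph{centers}, and a radius $t$.
The invariant is that all vertices of $\bigcup_{v\in M}Y_v$, and all boundary vertices of large societies, are at distance less than $t$ from $X$.
Initially $M=\emptyset$ and $t=3$, and $X$ has one boundary vertex of each large society, or is any single vertex if there is no large society.
Writing $f=f(|X|,t)$, we repeat the following.
\begin{itemize}
\item If two centers are at distance less than $f$, delete one of them and add $f$ to $t$.
\item Otherwise, try to \emph{mark} $n$ vertices of $Y_v$ for each $v\in A\setminus M$, one at a time, each at distance at least $f$ from the centers and from all earlier marks.
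If this succeeds, stop.
If it fails at $v$, put $v$ in $M$, turn the marked vertices into centers, and add $f$ to $t$.
\end{itemize}
Both operations preserve the invariant.
The second fails at most $p$ times, and each failure adds at most $np$ centers.
So the process stops, with $c=|X|$ and $t$ bounded in terms of $H$ and $p$.
We call the vertices of $M$ \emph{minor} and those of $A\setminus M$ \emph{major}, and we let $a=|A\setminus M|$.

\medskip\noindent\textbf{Step 2: Enlarging the societies.}
For $x\in X$, let $C_x$ and $S_x$ be the cycle and the society given by Lemma~\ref{enlarge}.
Add the components that were set aside to one of the $S_x$, which does not change its depth.
Now every large society lies in some $S_x$, and every neighbor of a minor vertex lies in $A$ or in some $S_x$.

For $1\le j\le r+1$, let $C_x^j$ be the boundary of $\Lambda(x,t+3j)$.
These cycles are disjoint and nested, and they enclose $C_x$ without meeting it.
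We call $C_x^{r+1}$ the \emph{outer cycle} of $x$.
The outer cycles bound $\rho(t)$-zones whose closures are disjoint and contain no marked vertex.

Let $G_2$ arise from $G_0$ by clearing these $c$ zones.
It is connected and has a respectful tangle that is conformal with $\Tcal-A$.
The order of the tangle and all distances have dropped by at most $c(4\rho(t)+2)$.

Let $G_1$ arise from $G_0$ by deleting the vertices inside the cycles $C_x$ and the edges of the cells absorbed into the $S_x$.
It contains $G_2$ and all cycles $C_x^j$.
Put
\[G^\bullet=G_1\cup\bigcup_{x\in X}S_x .\]
Contracting the other cells according to the model of $G_0$ gives a minor $G'$ of $G$ with $G'-A=G^\bullet$, up to parallel edges.
In $G'$, each major vertex is adjacent to its $n$ marked vertices.

\medskip\noindent\textbf{Step 3: Packing paths between the zones.}
Take the subgraph of $G'$ formed by the parts of $G_1$ on or inside the outer cycles, the societies $S_x$, and the minor vertices, with all edges from minor vertices into this subgraph.
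Contract each outer cycle to a vertex $\hat x$, and call the result $L$.
Let $T=\{\hat x\mid x\in X\}$, let $k$ be the maximum number of disjoint $T$-paths in $L$, and let $\tau=(\Sigma,a,k)$.

\begin{claim}\label{notin}
$H\notin\Hcal(\tau)$. In particular, $k<r$.
\end{claim}

\begin{cproof}
Suppose that $H\in\Hcal(\tau)$.
Then $H\in\Hcal(\tau')$ for $\tau'=(\Sigma,\min\{a,|V(H)|\},\min\{k,r\})$.
The $T$-paths give $k$ disjoint paths of $G'$ that have their ends on $2k$ distinct outer cycles and otherwise avoid $G_2$ and the major vertices.
In $G_2$, these ends and the marked vertices are pairwise at distance at least
\[f(c,t)-2\rho(t)-c(4\rho(t)+2)\ge\lambda .\]
Assign distinct major vertices to the vertices of $V_{\tau'}$, and distinct paths to the edges of $E_{\tau'}$.
Root the neighbors of each vertex of $V_{\tau'}$ at distinct marks of its major vertex.
Root the ends of each edge of $E_{\tau'}$ at the ends of its path.
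Proposition~\ref{routing} gives a model of $J_{\tau'}$ in $G_2$ with these roots.
The major vertices and the paths complete it to a model of $H_{\tau'}$ in $G'$.
So $H$ is a minor of $G$, a contradiction.
\end{cproof}

By Proposition~\ref{gallai}, there is a set $U^+\subseteq V(L)$ with
\begin{equation}\label{dual}
|U^+|+\sum_K\lfloor|V(K)\cap T|/2\rfloor=k,
\end{equation}
where $K$ ranges over the components of $L-U^+$.
Let $U=U^+\setminus T$.
As $|U|<r$, for each $x$ we can choose one of $C_x^1,\dots,C_x^r$ that avoids $U$.
Let $K_x$ be the component of $L-U^+$ containing this cycle.

Let $D_0$ be the component of $G^\bullet-U$ containing $G_2$, and let $D_1,D_2,\dots$ be the other components.
Call a center $x$ \emph{live} if $S_x$ meets $D_0$.
Let $h_K$ be the number of live centers with $K_x=K$.

\begin{claim}\label{cost}
If $x$ is live, then $V(S_x)\cap V(D_0)\subseteq V(K_x)$. Moreover, $|U|+\sum_K\lfloor h_K/2\rfloor\le k$.
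\end{claim}

\begin{cproof}
Let $y\in V(S_x)\cap V(D_0)$, and follow a path of $G^\bullet-U$ from $y$ until it first meets $G_2$.
The path ends on the outer cycle of $x$, and before that it meets the chosen cycle of $K_x$.
Hence $y\in V(K_x)$, and $\hat x$ lies in $K_x$ or in $U^+$.

So $h_K\le|V(K)\cap T|+u_K$, where $u_K$ counts the live centers with $K_x=K$ and $\hat x\in U^+$.
It follows that $\lfloor h_K/2\rfloor\le\lfloor|V(K)\cap T|/2\rfloor+u_K$.
Since $|U|+\sum_K u_K\le|U^+|$, the claim follows from \eqref{dual}.
\end{cproof}

\noindent\textbf{Step 4: Defining $W$.}
Apply Proposition~\ref{linear} to each $S_x$.
Let $W$ be the union of $A$, $U$, $V(G_1)$, and all cores.
A component $Z$ of $G-W$ is of one of two kinds.
\begin{itemize}
\item It lies in a cell that was not absorbed. Then its neighbors are major vertices or boundary vertices of this cell.
\item It lies in one bag of some $S_x$. Then its neighbors belong to $A\cup U$ or to the core of this bag.
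\end{itemize}
In both cases $|N(Z)\setminus A|\le 2q+r+3$, which by \eqref{sigma} is less than the order of the tangle of $G_2$.
Since $V(G_2)\subseteq W$, the side opposite to $Z$ in the separation induced on $G_2$ contains every vertex of $G_2$.
By conformality, $Z$ is $\Tcal$-small.

\medskip\noindent\textbf{Step 5: Constructing the layouts.}
Let $R=\torso(G,W)$.
Each $D_i$ with $i\ge1$ lies strictly inside one outer cycle, where we count $S_x$ as lying inside the outer cycle of $x$.
So it is contained in one component $K$ of $L-U^+$.
Let $Q_i$ consist of the major vertices, the set $U$, and the minor vertices of this $K$.
By Step~4, $Q_i$ separates $W\cap V(D_i)$ from the rest of $R$.

For $i\ge1$, let $R_i$ be the subgraph of $R$ induced by $(W\cap V(D_i))\cup Q_i$, with $Q_i$ made a clique.
Let $R_0$ be the subgraph induced by $(W\cap V(D_0))\cup A\cup U$, with every $Q_i$ made a clique.
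Then $R$ is a subgraph of a graph glued from $R_0,R_1,\dots$ along cliques.
It remains to show that each $R_i$ belongs to $\Acal_w(\tau)$.

For $R_0$ we build a graph $F$ as follows.
\begin{itemize}
\item The apices are the major vertices, made adjacent to all other vertices.
\item The embedded part is the subgraph of $G_1$ induced by its vertices in $V(D_0)\cup U$, with each $u\in U$ renamed $u'$.
\item Each component $K$ of $L-U^+$ gives one vortex.
For every live $x$ with $K_x=K$, it has a mouth inside $C_x$ that touches exactly the vertices of $C_x$ in $D_0$.
Its bags are the cores of these $S_x$ intersected with $V(D_0)$, listed society after society, with $M\cap V(K)$ added to each.
If $h_K=0$, its only bag is $M\cap V(K)$.
Every bag is made a clique.
\item The hubs are the vertices of $U$, made adjacent to one another and to all vortex vertices.
For each $u\in U\cap V(G_1)$, we attach to $u'$ a pendant vertex $u''$, which forms a one-vertex vortex with its own small mouth.
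\end{itemize}
By Claim~\ref{cost}, this is a layout of type $\tau$.
Its bags have at most $2q+1+p$ vertices, and it has at most $c+r$ mouths.

Contract the paths $uu''u'$.
We check that the result contains every edge of $R_0$.
This is clear for edges at major vertices and for the cliques $Q_i$.
Any other edge that comes from a cell that was not absorbed is an edge of $G_1$.
Each remaining edge comes from a path of $G$ within $M\cup V(S_x)$, for some $x$, that has no inner vertex in $W$.
If one of its ends is in $U$, the edge is supplied by a hub.
Otherwise the path lies in a single component $K$ of $L-U^+$.
Its ends are then minor vertices of $K$ or vertices of one core, so by Claim~\ref{cost} they share a bag of the vortex of $K$.

For $i\ge1$, we use the same construction with $D_i$ in place of $D_0$.
As $D_i$ meets at most one $S_x$, a single vortex with at most one mouth holds its cores and the minor vertices of $Q_i$.
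Condition (L4) then reads $|U|\le k$, which holds.

Since $p\le\alpha$, all widths are bounded by a number $w$ that depends only on $H$.
\end{proof}

\section{The global structure theorem}\label{sec:global}

\subsection{From local to global}

The following theorem makes no topological assumption, and it leaves the local structure unchanged.

\begin{theorem}\label{global}
Let $\theta\ge1$, and let $\Ccal$ be a minor-closed class containing all graphs with fewer than $3\theta$ vertices.
Suppose that for every tangle $\Tcal$ of order $\theta$ in $G$ there is a set $W$ such that $\torso(G,W)\in\Ccal^\star$ and every component of $G-W$ is $\Tcal$-small.
Then $G\in\Ccal^\star$.
\end{theorem}

\begin{proof}
Suppose that $G\notin\Ccal^\star$.
A \emph{flap} is a non-empty connected set $Z\subseteq V(G)$ with $|N(Z)|<3\theta$.
We consider families of flaps that contain, with each member, all flaps included in it.
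Such a family $\Lcal$ is \emph{sufficient} if there is a set $W$ with $\torso(G,W)\in\Ccal^\star$ such that all components of $G-W$ belong to $\Lcal$.
The empty family is not sufficient.
Let $\Lcal$ be a maximal family that is not sufficient.

\begin{claim}\label{touch}
Any two flaps outside $\Lcal$ intersect or are joined by an edge.
\end{claim}

\begin{cproof}
Suppose that $Z_1$ and $Z_2$ do neither.
We may take both to be inclusion-minimal among the flaps outside $\Lcal$.
By maximality, $\Lcal\cup\{Z_i\}$ is sufficient.
Let $W_i$ witness this.
As $\Lcal$ is not sufficient, $Z_i$ is a component of $G-W_i$.

Let $S$ be a smallest set, disjoint from $Z_1\cup Z_2$, that separates $Z_1$ from $Z_2$.
Partition $V(G)\setminus S$ into sets $V_1\supseteq Z_1$ and $V_2\supseteq Z_2$ with no edge between them.
We obtain a contradiction by showing that
\[W=(W_1\cap V_2)\cup S\cup(W_2\cap V_1)\]
witnesses that $\Lcal$ is sufficient.

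By Menger's theorem, there are disjoint paths $P_s$, for $s\in S$, such that $P_s$ runs from $s$ to $N(Z_1)$ within $V_1\cup\{s\}$.
Let $\pi(s)$ be the first vertex of $P_s$ in $W_1$.
It exists because $N(Z_1)\subseteq W_1$.
For $v\in W_1\cap V_2$, let $\pi(v)=v$.

Let $R$ be the subgraph of $\torso(G,W)$ induced by $(W_1\cap V_2)\cup S$, with $S$ made a clique.
We claim that the sets $V(P_s)\cap W_1$, together with the singletons of $W_1\cap V_2$, form a model of $R$ in $\torso(G,W_1)$.
The sets $V(P_s)\cap W_1$ are connected in this torso, and they are pairwise adjacent because $N(Z_1)$ is a clique in it.
Any other edge $uv$ of $R$ comes from a path of $G$ whose inner vertices lie in $V_2\setminus W_1$.
Extending this path along $P_s$ at an end $s\in S$, we get a $\pi(u)$--$\pi(v)$ path with no inner vertex in $W_1$.
So we have a model, and $R\in\Ccal^\star$.

Now let $Z'\subseteq V_2$ be a component of $G-W$.
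It lies in a component $Z\neq Z_1$ of $G-W_1$, and $Z\in\Lcal$.
The map $\pi$ sends $N(Z')$ injectively into $N(Z)$.
Hence $Z'$ is a flap, and so $Z'\in\Lcal$.

The same arguments apply with the indices $1$ and $2$ exchanged.
Gluing the two graphs $R$ along the clique $S$ shows that $\torso(G,W)\in\Ccal^\star$.
Thus $\Lcal$ is sufficient, a contradiction.
\end{cproof}

If $|X|<3\theta$, then $\torso(G,X)\in\Ccal$, so some component $\beta(X)$ of $G-X$ is not in $\Lcal$.
By Claim~\ref{touch} this component is unique, and $\beta(X)\subseteq\beta(X')$ whenever $X'\subseteq X$.

Let $\Tcal$ consist of the separations $(P,Q)$ of order less than $\theta$ with $\beta(P\cap Q)\subseteq Q$.
For three members $(P_i,Q_i)$ of $\Tcal$, the set $\beta\big(\bigcup_i(P_i\cap Q_i)\big)$ is disjoint from $P_1\cup P_2\cup P_3$.
So $\Tcal$ is a tangle.
Take the set $W$ provided for it by the hypothesis.
Each component $Z$ of $G-W$ is a component of $G-N(Z)$ other than $\beta(N(Z))$, so it belongs to $\Lcal$.
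Hence $\Lcal$ is sufficient, a contradiction.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{upper}]
For planar $H$, the statement is the Grid Theorem.
Otherwise, take $\theta$ and $w$ from Theorem~\ref{local}, and increase $w$ so that $w\ge3\theta$.
Let $\Ccal$ consist of the graphs with at most $w$ vertices and the members of $\Acal_w(\tau)$ for all $\tau$ with $H\notin\Hcal(\tau)$.
This class is minor-closed.
By Theorems~\ref{local} and~\ref{global}, every $H$-minor-free graph belongs to $\Ccal^\star$.
\end{proof}

\section{The lower bound}\label{sec:lower}

\subsection{Bidimensionality in layouts and triangulations}

Call a vertex of a layout \emph{special} if it is an apex, a hub, or a vertex of a vortex.
For ordinary vortices, the next lemma is \cite[Lemma 3.9]{TW}.

\begin{lemma}\label{bidim}
In a layout of type $\tau$ and width $w$, the bidimensionality of the set of special vertices is bounded in terms of $\tau$ and $w$.
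So is the size of every clique minor.
\end{lemma}

\begin{proof}
Take a grid model in which every branch set has a special vertex.
Delete the non-special vertices outside the model, and contract the other non-special vertices into special ones within their branch sets.
We obtain a layout in which every vertex of $F_0$ is on a mouth, and it suffices to bound its treewidth.

Vortices without mouths have bounded pathwidth.
For the others, by repeating bags and adding isolated vertices, we may assume that $j_\ell=\ell$ in (L2) and that there are exactly $s$ bags.
Add to $F_0$ the edges $v_\ell v_{\ell+1}$, and add in each mouth a vertex adjacent to all vertices on that mouth.
Apart from at most $w$ edges, this graph embeds in $\Sigma$ and is dominated by at most $w$ vertices.
So it has bounded treewidth \cite{Ep}.
In a tree decomposition of it, replace each $v_\ell$ by $B_\ell$, and add the apices and hubs to every bag.
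This proves the first statement.

In a clique minor, boundedly many branch sets have a special vertex, and the others form a clique minor of $F_0$.
\end{proof}

\begin{proposition}[\cite{DFHT}]\label{dfht}
Let $X$ be a set of vertices in the central $(m-2\ell)\times(m-2\ell)$-subgrid of the $(m\times m)$-grid, where $\ell=\lfloor|X|^{1/4}\rfloor$.
Then $X$ has bidimensionality at least $\ell$.
\end{proposition}

\paragraph{The test graphs.}
Let $\tau_0=(\Sigma_0,a_0,k_0)$.
Fix a simplicial triangulation $\Delta$ of $\Sigma_0$ with at least $2k_0$ vertices, which we call \emph{corners}.
Let $\Delta_r$ arise by subdividing each triangle regularly into $r^2$ triangles.
Let $G_r\in\Hcal(\tau_0)$ arise from $\Delta_r$ by adding a matching of $k_0$ edges between corners (the \emph{jumps}) and $a_0$ \emph{universal} vertices adjacent to all of $\Delta_r$.

Below, $n=|V(\Delta_r)|$, and ``bounded'' and $O(1)$ mean bounded independently of $r$.
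We use three properties of $\Delta_r$.
\begin{enumerate}
\item[(T1)] It has bounded degree, and away from the corners it is locally the triangular lattice. It has $3n+O(1)$ edges and $2n+O(1)$ faces, and all but $O(1)$ of its triangles are faces.
\item[(T2)] After the deletion of $O(1)$ vertices, one component contains all but $O(1)$ vertices.
\item[(T3)] A vertex set of bounded bidimensionality has bounded size.
\end{enumerate}
Property (T1) is immediate.
For the other two, note that two triangles of $\Delta$ with a common edge carry an $((r+1)\times(r+1))$-grid.
The rows and columns of these grids that avoid the deleted vertices give (T2).
For fixed $\ell$, all but $O(1)$ vertices lie at least $\ell$ rows and columns away from the border of one of these grids.
Proposition~\ref{dfht} then gives (T3).

\subsection{Counting apices, handles, and mouths}

\begin{proof}[Proof of Theorem~\ref{lower}]
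Suppose that $G_r$ has a tree decomposition of the stated kind.
We show that, for large $r$, some type in $\mathfrak T$ dominates $\tau_0$.

\medskip\noindent\textbf{Step 1: One torso contains almost all of $G_r$.}
By Lemma~\ref{bidim}, adjacent bags have bounded intersections.
Direct each edge of the decomposition tree towards the side containing the large component given by (T2).
Let $B$ be the bag of a sink.
Then $B$ contains the universal vertices, and every component of $G_r-B$ has bounded size.
As $\Delta_r$ is connected and has bounded degree, $|B|>w$ for large $r$.
So $R=\torso(G_r,B)$ has a model in a graph $F$ with a layout of width $w$ and some type $(\Sigma,a,k)\in\mathfrak T$.

Let $X$ be the set of vertices in $B\cap V(\Delta_r)$ whose branch sets contain a special vertex.
A grid model in $\Delta_r$ whose branch sets all meet $X$ restricts to such a model in $R$.
By Lemma~\ref{bidim} and (T3), the set $X$ is bounded.

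The graph $R[(B\cap V(\Delta_r))\setminus X]$ is a minor of $F_0$, so it contains only $O(1)$ disjoint copies of $K_5$.
A component of $\Delta_r-B$ far from the corners has at least five neighbors in $\Delta_r$, and these form a clique in $R$.
Each such clique meets only $O(1)$ others.
Hence $\Delta_r-B$ has $O(1)$ components, and the set $Y=X\cup(V(\Delta_r)\setminus B)$ is bounded.

Let $\Gamma=\Delta_r-Y$.
We contract the branch sets of its vertices in $\Sigma$.
We may thus assume that $\Gamma$ is a subgraph of $F_0$, drawn disjointly from the mouths.

\medskip\noindent\textbf{Step 2: Universal vertices need apices.}
Suppose that the branch set $Z$ of a universal vertex contains no apex.
By (L3), every vertex of $\Gamma$ is joined to $Z$ by an edge of $F_0$.
Add in each mouth a vertex adjacent to all vertices on that mouth.
These vertices, together with $Z\cap V(F_0)$, induce at most $w+1$ components.
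Contracting them gives a simple graph in $\Sigma$ with $n+O(1)$ vertices and $4n-O(1)$ edges, which contradicts Euler's formula.

So the branch set of each universal vertex contains an apex, and $a\ge a_0$.

\medskip\noindent\textbf{Step 3: Recovering the surface.}
By Euler's formula, at least $2n-O(1)$ faces of $\Gamma$ in $\Sigma$ are disks.
Each has length at least three, and the total length is at most $6n+O(1)$.
So $2n-O(1)$ of them are bounded by triangles, and these triangles are distinct.
Call a face of $\Delta_r$ \emph{regular} if its boundary lies in $\Gamma$ and bounds a disk face of $\Gamma$ in $\Sigma$.
By (T1), all but $O(1)$ faces of $\Delta_r$ are regular.

By merging nearby balls, choose disjoint closed disks $D_1,\dots,D_q\subseteq\Sigma_0$ of bounded size, each bounded by a cycle of $\Delta_r$, whose interiors contain the corners and the closures of all irregular faces.
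For large $r$, each disk contains at most one corner.
The complement of their interiors is a union of regular faces.
It is therefore homeomorphic to a subsurface $S$ of $\Sigma$ with $q$ boundary cycles.
In particular, $\Sigma$ arises from $\Sigma_0$ by adding handles and crosscaps.

Let the components of $\Sigma\setminus S$ have $b_1,b_2,\ldots\ge1$ boundary cycles, so that $\sum_j b_j=q$.
The Euler characteristics satisfy $\chi(\Sigma)\le\chi(\Sigma_0)-q+\sum_j(2-b_j)$.
Hence
\begin{equation}\label{handles}
\sum_j(b_j-1)\le\left\lfloor\frac{\eg(\Sigma)-\eg(\Sigma_0)}{2}\right\rfloor .
\end{equation}

\medskip\noindent\textbf{Step 4: Counting the jumps.}
Extend each jump, inside the two disks containing its ends, to a path between their boundary cycles.
These $k_0$ paths are disjoint and end on $2k_0$ distinct boundary cycles.
No vertex of a boundary cycle has a neighbor in $Y$, so the first and last edge of each path belong to $\Gamma$.

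Pass to $R$ and then to $F$.
We obtain $k_0$ disjoint paths of $F$ with the same first and last edges.
Their inner vertices avoid the vertices of $\Gamma$ in $S$ and the branch sets of the universal vertices.
Their first and last edges are drawn in $\Sigma\setminus S$, because regular faces contain no edge of $\Gamma$.
By Step~2, at least $k_0-(a-a_0)-|U|$ of the paths avoid all apices and hubs, where $U$ is the set of hubs.
Call these paths \emph{plain}.

A \emph{region} is a component of $\Sigma\setminus S$ or an open triangular face in $S$.
Every mouth lies in one region.
Form \emph{clusters} of regions by merging, for each vortex, the regions that contain its mouths.
A plain path can move to another region only through a vortex.
So the two boundary cycles on which it ends border components of $\Sigma\setminus S$ in the same cluster.

Fix a cluster, and let $\beta$ be the total number of boundary cycles of its components of $\Sigma\setminus S$.
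In the following sums, $j$ ranges over these components and $i$ over the vortices with a mouth in the cluster.
The cluster has at most $1+\sum_i(h_i-1)$ regions, so
\[\beta-1\le\sum_i(h_i-1)+\sum_j(b_j-1).\]
The number of plain paths in the cluster is therefore at most
\[\left\lfloor\frac{\beta}{2}\right\rfloor=\left\lceil\frac{\beta-1}{2}\right\rceil
\le\sum_i\left\lceil\frac{h_i-1}{2}\right\rceil+\sum_j(b_j-1)
=\sum_i\left\lfloor\frac{h_i}{2}\right\rfloor+\sum_j(b_j-1).\]
Summing over all clusters, and using (L4) and \eqref{handles}, we get
\[k_0\le(a-a_0)+k+\left\lfloor\frac{\eg(\Sigma)-\eg(\Sigma_0)}{2}\right\rfloor .\]
Together with Steps~2 and~3, this shows that $(\Sigma,a,k)$ dominates $\tau_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{answer}]
Let $H\in\Hcal(\tau_0)$.
By Observation~\ref{contain}, none of the finitely many types $\tau$ with $H\notin\Hcal(\tau)$ dominates $\tau_0$.
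So Theorem~\ref{upper} bounds $\p_{\tau_0}^\star$ on the $H$-minor-free graphs.
By Theorem~\ref{lower}, $\p_{\tau_0}^\star$ is unbounded on $\Hcal(\tau_0)$.
\end{proof}

\section{Conclusion and open problems}

We have determined how the surface, the apices, and the connections between vortices trade against one another in the GMST.
This answers \eqref{question} for every class defined by a surface, a number of vertex deletions, and a number of edge deletions.
Theorem~\ref{global} applies to any local structure theorem whose torsos lie in a minor-closed class, so it may serve for other cases of \eqref{question}.

Our pinches identify pairs of points.
If three or more points of a surface are identified at once, Theorem~\ref{upper} still applies, but layouts need no longer match the excluded class exactly.
An exact answer would have to pack disjoint trees with prescribed numbers of terminals, and we know of no substitute for Gallai's theorem in that setting.

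The torsos in Theorem~\ref{upper} are minors of graphs with layouts.
This is the natural form for minor-monotone parameters, and it is what Theorem~\ref{global} requires.
Can the torsos always be given layouts of their own?

Finally, our proof gives no explicit bound on $w$, because it relies on Propositions~\ref{routing} and~\ref{gmst}.
In view of the polynomial bounds for the GMST \cite{GSW}, it is natural to ask whether, for fixed $\tau_0$, the bound in Corollary~\ref{answer} is polynomial in the size of the excluded graph.

\end{document}
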